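\documentclass[11pt, oneside, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, mathrsfs, mathtools, bm, a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theor1}{Theorem 1}
\newtheorem*{theor2}{Theorem 2}
\newtheorem*{theor3}{Theorem 3}
\newtheorem*{cor4}{Corollary 4}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bi}{{\bm i}}
\newcommand{\bk}{{\bm k}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\DeclareMathOperator{\Sat}{Sat}

\begin{document}
\title[Parametrizations of Demazure crystals from the string property]{Polyhedral parametrizations of Demazure crystals from the string property}
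\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E10; Secondary 14M15, 14N15, 17B37, 52B20}
\keywords{Demazure crystal, string polytope, Kogan face, pipe dream, Schubert calculus}

\begin{abstract}
Fujita determined the faces of a string polytope whose lattice points parametrize an opposite Demazure crystal in any finite type, and those which parametrize a Demazure crystal in types $A$ and $C$.
We give short proofs of these theorems, for all dominant weights, based on Kashiwara's string property.
The proofs need neither semi-toric degenerations, nor Lusztig parametrizations, nor the theory of reduced pipe dreams, and one argument covers both types $A$ and $C$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Products of Schubert classes can be studied by representing the classes as sums of faces of a polytope.
Kiritchenko--Smirnov--Timorin \cite{KST} did this in type $A$, using Kogan faces of Gelfand--Tsetlin polytopes.
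Fujita \cite{Fuj} explained these faces through crystal bases and extended the construction to type $C$.
His main theorems list the faces of a string polytope that parametrize a Demazure crystal or an opposite Demazure crystal.
The purpose of this paper is to prove these theorems by short arguments inside the crystals.
We number them as in the introduction of \cite{Fuj}.

To state them, fix a connected, simply-connected semisimple group $G$ over $\C$, with Borel subgroup $B$, Weyl group $W$, and set of dominant integral weights $P_+$.
Write $R(w)$ for the set of reduced words of $w \in W$, and $N$ for the length of the longest element $w_0$.
The crystal $\B(\lambda)$ of highest weight $\lambda \in P_+$ contains the Demazure crystal $\B_w(\lambda)$ and the opposite Demazure crystal $\B^w(\lambda)$.
For $\bi = (i_1, \ldots, i_N) \in R(w_0)$, the string parametrization $\Phi_\bi$ maps $\B(\lambda)$ bijectively onto the lattice points of the string polytope $\Delta_\bi(\lambda)$.
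Put
\[R(\bi, w) \coloneqq \{(k_1 < \cdots < k_{\ell(w)}) \mid (i_{k_1}, \ldots, i_{k_{\ell(w)}}) \in R(w)\}.\]
Each $\bk \in R(\bi, w)$ gives a face $F_\bk(\Delta_\bi(\lambda))$, defined in Sect.\ \ref{s:crystal}.

\begin{theor1}[{see Theorem \ref{t:opposite}}]
For every $\bi \in R(w_0)$, $w \in W$, and $\lambda \in P_+$,
\[\Phi_\bi(\B^w(\lambda)) = \bigcup_{\bk \in R(\bi, w)} F_\bk(\Delta_\bi(\lambda)) \cap \Z^N.\]
\end{theor1}

The proof in \cite{Fuj} has three steps.
It starts from the theorem of Morier-Genoud \cite{Mor}, obtained from the dual canonical basis, that the left side is given by some union of faces.
It then passes to Lusztig parametrizations to restrict the possible faces.
Finally it follows a generic point of a face up to the highest weight element.
We keep only this last argument of Fujita, and apply it to an arbitrary element.
This settles regular $\lambda$, and tensoring with a lowest weight element reduces the general case to the regular one.
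A counterpart of Theorem 1 for Lusztig data, phrased in terms of Mirkovi\'c--Vilonen polytopes, was proved earlier by Naito--Sagaki \cite{NS}.

The other two theorems concern the reduced words $\bi_A$ and $\bi_C$ whose string polytopes are the ordinary and the symplectic Gelfand--Tsetlin polytopes \cite{Lit}.
A (skew) pipe dream $D$ gives a (symplectic) Kogan face $F_D^\vee$, and Fujita attaches to $w$ a set $\mathscr{M}(w)$ of such $D$ by means of ladder moves.
The definitions are recalled in Sect.\ \ref{s:pipe}.

\begin{theor2}[{see Theorem \ref{t:Demazure}}]
If $G = SL_{n+1}(\C)$, then for every $w \in W$ and $\lambda \in P_+$,
\[\Phi_{\bi_A}(\B_w(\lambda)) = \bigcup_{D \in \mathscr{M}(w)} F_D^\vee(\Delta_{\bi_A}(\lambda)) \cap \Z^N.\]
\end{theor2}

\begin{theor3}[{see Theorem \ref{t:Demazure}}]
If $G = Sp_{2n}(\C)$, then for every $w \in W$ and $\lambda \in P_+$,
\[\Phi_{\bi_C}(\B_w(\lambda)) = \bigcup_{D \in \mathscr{M}(w)} F_D^\vee(\Delta_{\bi_C}(\lambda)) \cap \Z^N.\]
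\end{theor3}

In \cite{Fuj}, both proofs use Morier-Genoud's theorem again.
They also need structural properties of $\mathscr{M}(w)$.
These come from the work of Bergeron--Billey \cite{BB} and Knutson--Miller \cite{KnM} in type $A$, and from a separate argument with dimensions of Schubert varieties in type $C$.
We follow \cite{Fuj} in working with the Kashiwara embedding, in inducting along a reduced word, and in testing faces at well-chosen points.
The new ingredient is Lemma \ref{l:key}, which replaces all of the inputs just listed.
It applies the string property to one explicit string, and shows that whether a face lies in a Demazure crystal depends only on a coarse invariant, which we call its type.

Several related ideas appear in earlier work.
Our families of faces of a fixed type are analogous to the classes of faces of a parallelepiped in \cite[Sect.\ 6]{KST}.
The pairing of boxes that we use in both types is the one underlying the two-row mitosis of Kiritchenko \cite{Kir}.
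In type $A$, Brubaker--Buciumas--Bump--Gustafsson \cite{BBBG} computed keys from the equalities in a Gelfand--Tsetlin pattern, using the Yang--Baxter equation.
In type $C$, Fujita--Nishiyama \cite{FN} gave further combinatorial descriptions of $\mathscr{M}(w)$.
None of these results is needed for our proofs of Theorems 1--3.

For completeness, we also deduce the application to the classes of the opposite Schubert varieties $X^w$.
This deduction follows \cite{KST, Fuj} and is not new.

\begin{cor4}[{see Corollary \ref{c:classes}}]
If $G = Sp_{2n}(\C)$, then for every $w \in W$ and regular $\lambda \in P_+$,
\[[X^w] = \sum_{\bk \in R(\bi_C, w)} [F_\bk(\Delta_{\bi_C}(\lambda))] = \sum_{D \in \mathscr{M}(w_0 w)} [F_D^\vee(\Delta_{\bi_C}(\lambda))].\]
\end{cor4}

\section{Kashiwara crystal bases}\label{s:crystal}

This section collects the standard facts that we use.
Let $\alpha_i$, $h_i$, $s_i$ $(i \in I)$ be the simple roots, coroots, and reflections, and put $c_{i,j} \coloneqq \langle \alpha_j, h_i \rangle$.
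For $\lambda \in P_+ \cup \{\infty\}$, the crystal $\B(\lambda)$ has highest weight element $b_\lambda$ and the usual maps $\te_i, \tf_i, \varepsilon_i, \varphi_i$.
An \emph{$i$-string} is a set $\{\tf_i^k b \mid k \geq 0\} \setminus \{0\}$ with $\te_i b = 0$, and $b$ is called its \emph{top}.
When $\lambda \in P_+$, the string also has a \emph{bottom}, which is killed by $\tf_i$.
For $Z \subseteq \B(\lambda)$, let $\Sat_i Z$ be the union of the $i$-strings that meet $Z$.

\begin{prop}[{\cite[Sects.\ 3.2, 3.3, and 4]{Kas2}}]\label{p:Demazure}
Let $w \in W$ and $i \in I$.
\begin{enumerate}
\item For $\lambda \in P_+ \cup \{\infty\}$, we have $\B_e(\lambda) = \{b_\lambda\}$, and $\B_{s_i w}(\lambda) = \Sat_i \B_w(\lambda)$ if $s_i w > w$.
An $i$-string that meets $\B_w(\lambda)$ either lies in it or meets it only in its top.
\item For $\lambda \in P_+$, the set $\B^{w_0}(\lambda)$ consists of the lowest weight element, $\B^e(\lambda) = \B(\lambda)$, and $\B^{s_i w}(\lambda) = \Sat_i \B^w(\lambda)$ if $s_i w < w$.
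An $i$-string that meets $\B^w(\lambda)$ either lies in it or meets it only in its bottom.
\end{enumerate}
\end{prop}

The last assertion of each part is the \emph{string property}.
The weights of $\B^w(\lambda)$ are those of the $B^-$-module generated by a vector of weight $w\lambda$, where $B^-$ is the opposite Borel subgroup. Hence
\begin{equation}\label{eq:highest}
b_\lambda \in \B^w(\lambda) \quad \Longrightarrow \quad w\lambda = \lambda.
\end{equation}

Our convention for tensor products is that of \cite{Kas1}.
The operator $\te_i$ acts on the first factor of $b_1 \otimes b_2$ if $\varphi_i(b_1) \geq \varepsilon_i(b_2)$, and $\tf_i$ does so if $\varphi_i(b_1) > \varepsilon_i(b_2)$; otherwise they act on the second factor.
We identify $\B(\mu + \lambda)$ with the component of $\B(\mu) \otimes \B(\lambda)$ whose lowest weight element is the product of the two lowest weight elements.

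Fix $\bi = (i_1, \ldots, i_N) \in R(w_0)$.
For $b \in \B(\lambda)$, put $b^{(0)} \coloneqq b$, and let $b^{(k)} = \te_{i_k}^{a_k} b^{(k-1)}$ be the top of the $i_k$-string through $b^{(k-1)}$.
The \emph{string parametrization} is $\Phi_\bi(b) \coloneqq (a_1, \ldots, a_N)$.

\begin{prop}[{\cite[Sect.\ 1]{Lit}, \cite[Sect.\ 3.2]{BZ}}]\label{p:polytope}
We always have $b^{(N)} = b_\lambda$, so $\Phi_\bi$ is injective.
The image $\Phi_\bi(\B(\infty))$ is the set of lattice points of a rational polyhedral cone $\mathcal{C}_\bi$.
For $\lambda \in P_+$, the image $\Phi_\bi(\B(\lambda))$ is the set of lattice points of the polytope $\Delta_\bi(\lambda)$ cut out of $\mathcal{C}_\bi$ by
\begin{equation}\label{eq:ineq}
a_k \leq \Big\langle \lambda - \sum_{l > k} a_l \alpha_{i_l},\ h_{i_k} \Big\rangle \qquad (1 \leq k \leq N).
\end{equation}
\end{prop}

We denote by $F_\bk(\Delta_\bi(\lambda))$ the face on which \eqref{eq:ineq} is an equality for every entry $k$ of $\bk$.

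There is an injection $\B(\lambda) \to \B(\infty)$ that commutes with all $\te_i$, and under which $\B_w(\lambda)$ is the inverse image of $\B_w(\infty)$ (\cite[Theorem 5]{Kas1}, \cite[Sect.\ 3.2]{Kas2}).
It preserves $\Phi_\bi$, so
\begin{equation}\label{eq:restrict}
\Phi_\bi(\B_w(\lambda)) = \Phi_\bi(\B_w(\infty)) \cap \Delta_\bi(\lambda).
\end{equation}
Let $\ast$ be Kashiwara's involution of $\B(\infty)$.
The map $\Psi_\bi(b) \coloneqq \Phi_\bi(b^\ast)$ is the \emph{Kashiwara embedding}.

\begin{prop}[{\cite[Sects.\ 2.2 and 3.3]{Kas2}, \cite[Sect.\ 2.4]{NZ}}]\label{p:embedding}
\leavevmode
\begin{enumerate}
\item We have $\B_w(\infty)^\ast = \B_{w^{-1}}(\infty)$, and hence $\Phi_\bi(\B_w(\infty)) = \Psi_\bi(\B_{w^{-1}}(\infty))$.
\item Let $\Psi_\bi(b) = (a_1, \ldots, a_N)$ and $\sigma_k \coloneqq a_k + \sum_{l > k} c_{i_k, i_l} a_l$.
Then $\varepsilon_i(b) = \max\{\sigma_k \mid i_k = i\}$.
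The operator $\tf_i$ adds $1$ to $a_k$ for the smallest $k$ attaining this maximum.
If the maximum is positive, $\te_i$ subtracts $1$ from $a_k$ for the largest such $k$.
\end{enumerate}
\end{prop}

\section{String parametrizations of opposite Demazure crystals}\label{s:opposite}

In this section we prove Theorem 1.
For $\lambda \in P_+$ and $b \in \B(\lambda)$, set
\[K(b) \coloneqq \{1 \leq k \leq N \mid \tf_{i_k} b^{(k-1)} = 0\}.\]
The element $b^{(k)}$ is the top of its $i_k$-string and has weight $\lambda - \sum_{l > k} a_l \alpha_{i_l}$.
So the right side of \eqref{eq:ineq} is $\varphi_{i_k}(b^{(k)})$, and equality holds exactly when $k \in K(b)$.
Thus $\Phi_\bi(b) \in F_\bk(\Delta_\bi(\lambda))$ if and only if $\bk \subseteq K(b)$.

\begin{lem}\label{l:step}
Let $b'$ be the top of the $i$-string through $b \in \B(\lambda)$, and let $w \in W$.
Put $v \coloneqq s_i w$ if $\tf_i b = 0$ and $s_i w < w$, and $v \coloneqq w$ otherwise.
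Then $b \in \B^w(\lambda)$ if and only if $b' \in \B^v(\lambda)$.
\end{lem}

\begin{proof}
If $\tf_i b \neq 0$, then neither $b$ nor $b'$ is the bottom of the string, and the string property gives the claim.
If $\tf_i b = 0$, then $b$ is the bottom, so $b \in \B^w(\lambda)$ if and only if $b' \in \Sat_i \B^w(\lambda)$.
The latter set is $\B^v(\lambda)$.
For $s_i w < w$ this is Proposition \ref{p:Demazure} (2), and for $s_i w > w$ the set $\B^w(\lambda) = \Sat_i \B^{s_i w}(\lambda)$ is already a union of $i$-strings.
\end{proof}

Theorem 1 now takes the following form.

\begin{thm}\label{t:opposite}
An element $b \in \B(\lambda)$ lies in $\B^w(\lambda)$ if and only if $\bk \subseteq K(b)$ for some $\bk \in R(\bi, w)$.
\end{thm}

\begin{proof}
Suppose that $\bk \subseteq K(b)$ with $\bk \in R(\bi, w)$.
Let $u_j$ be the ordered product of the $s_{i_k}$ with $k \in \bk$ and $k > j$.
Then $b^{(N)} \in \B(\lambda) = \B^{u_N}(\lambda)$.
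Moreover $b^{(j)} \in \B^{u_j}(\lambda)$ implies $b^{(j-1)} \in \B^{u_{j-1}}(\lambda)$, by Lemma \ref{l:step} if $j \in \bk$, and by the string property if $j \notin \bk$.
Hence $b \in \B^{u_0}(\lambda) = \B^w(\lambda)$.

Conversely, let $b \in \B^w(\lambda)$, and assume first that $\lambda$ is regular.
Applying Lemma \ref{l:step} $N$ times, we obtain $w = v_0, v_1, \ldots, v_N$ with $b^{(k)} \in \B^{v_k}(\lambda)$.
At each step either $v_k = v_{k-1}$, or $k \in K(b)$ and $v_k = s_{i_k} v_{k-1} < v_{k-1}$.
Since $b^{(N)} = b_\lambda$, \eqref{eq:highest} gives $v_N = e$.
So the steps with $v_k \neq v_{k-1}$ form an element of $R(\bi, w)$ contained in $K(b)$.

For general $\lambda$, choose a regular $\mu \in P_+$, and let $z$ be the lowest weight element of $\B(\mu)$.
If $z' \in \B(\mu)$ satisfies $\tf_i z' = 0$, then the tensor product rule gives, for all $b' \in \B(\lambda)$:
\begin{enumerate}
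\item[(a)] $\te_i(z' \otimes b') = z' \otimes \te_i b'$ whenever $\te_i b' \neq 0$;
\item[(b)] $\tf_i(z' \otimes b') = z' \otimes \tf_i b'$;
\item[(c)] the top of the $i$-string through $z' \otimes b'$ is the product of the tops for $z'$ and $b'$.
\end{enumerate}
By Proposition \ref{p:Demazure} (2), there is a word $(j_1, \ldots, j_r)$ such that, for every $\nu \in P_+$, the set $\B^w(\nu)$ consists of the nonzero images of the lowest weight element under the operators $\te_{j_1}^{m_1} \cdots \te_{j_r}^{m_r}$.
Hence (a) shows that $z \otimes b \in \B^w(\mu + \lambda)$.
The regular case applied to $z \in \B^{w_0}(\mu)$ gives $\tf_{i_k} z^{(k-1)} = 0$ for all $k$.
So $(z \otimes b)^{(k)} = z^{(k)} \otimes b^{(k)}$ by (c), and $K(z \otimes b) = K(b)$ by (b).
As $\mu + \lambda$ is regular, the proof is complete.
\end{proof}

\begin{rem}
Fujita also states his theorems for the closed cones generated by the pairs $(\lambda, \Phi_\bi(b))$, and for their slices and projections.
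These versions follow from Theorems 1--3, because a rational polyhedral cone is the closure of the union of the rays through its lattice points.
\end{rem}

\section{Pipe dreams and the signature rule}\label{s:pipe}

In this section we recall the sets $\mathscr{M}(w)$ and describe the crystal operators in suitable coordinates.
From now on $G$ is $SL_{n+1}(\C)$ (type $A$) or $Sp_{2n}(\C)$ (type $C$), and $I = \{1, \ldots, n\}$.
For $|i - j| = 1$ we have $c_{i,j} = -1$, except that $c_{2,1} = -2$ in type $C$.
The word $\bi = \bi_A$ or $\bi_C$ is the concatenation of $n$ \emph{rows}, of which the $r$-th is
\[(r, r-1, \ldots, 1) \ \text{ in type } A, \qquad (r, \ldots, 2, 1, 2, \ldots, r) \ \text{ in type } C.\]
Let $Y$ be the diagram of the boxes $(p, q)$ with $1 \leq p \leq n$ and
\[1 \leq q \leq n - p + 1 \ \text{ in type } A, \qquad p \leq q \leq 2n - p \ \text{ in type } C.\]
Write the $r$-th row of $\bi$ from right to left into the boxes with $p = n - r + 1$.
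This identifies $Y$ with the set of positions $\{1, \ldots, N\}$, and we call $i_k$ the \emph{color} of the box $k$.

Put $x_k \coloneqq a_k$ if $k$ is the last position of its row, and $x_k \coloneqq a_k - a_{k+1}$ otherwise.
This change of coordinates is unimodular.
By \cite[Theorems 5.1 and 6.1]{Lit}, the cone $\mathcal{C}_\bi$ is given by $x_k \geq 0$ for all $k$.
A subset $D \subseteq Y$ is called a \emph{pipe dream} in type $A$ and a \emph{skew pipe dream} in type $C$.
The face $F_D^\vee(\Delta_\bi(\lambda))$, written $F_{\bk_D}^\vee(\Delta_\bi(\lambda))$ in \cite{Fuj}, is defined by $x_k = 0$ for $k \in D$.
It is more convenient to work with the complement $S = Y \setminus D$, so we set
\[C(S) \coloneqq \{x \in \Z_{\geq 0}^Y \mid x_k = 0 \text{ for } k \notin S\}.\]

Fix a color $i$.
Let $d_1^- < \cdots < d_m^-$ be the positions of color $i$, and let $d_t^+$ be the box just to the right of $d_t^-$.
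We call the pair $\{d_t^+, d_t^-\}$ the \emph{domino} $t$; the dominoes are pairwise disjoint.
For $t \geq 2$ we have $d_t^+ = d_t^- - 1$.
The position $d_1^-$ begins the $i$-th row, so $d_1^+$ lies outside $Y$.
By convention, $d_1^+$ belongs to every $S \subseteq Y$ but is not counted in $|S|$, and $x_{d_1^+} = \infty$.

The \emph{list} of $S$ is the subsequence of $d_1^+, d_1^-, d_2^+, d_2^-, \ldots, d_m^+, d_m^-$ formed by the boxes in $S$.
A domino is \emph{occupied} if at least one of its boxes is in $S$, and is a \emph{pivot} if both are.
We say that $S$ is \emph{positive} if its list ends with a box $d_t^+$.

\begin{defi}[{\cite[Sects.\ 5 and 6]{Fuj}}]\label{d:M}
Let $t < u$ be consecutive occupied dominoes of $S$, such that $d_t^- \notin S$ and $u$ is a pivot.
Replacing $d_u^+$ by $d_t^-$ in $S$ is a \emph{ladder move} of color $i$.

If $S$ is positive and its list ends with $d_t^+$, then $M_i(S)$ consists of $S \cup \{d_t^-\}$ and all sets obtained from it by ladder moves of color $i$.
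For a family $\mathscr{S}$ of positive sets, $M_i(\mathscr{S})$ is the union of the $M_i(S)$ with $S \in \mathscr{S}$.

For $w \in W$, let $(k_1, \ldots, k_\ell)$ be the lexicographically smallest element of $R(\bi, w)$, and put
\[\mathscr{S}(w) \coloneqq M_{i_{k_\ell}} \cdots M_{i_{k_1}}(\{\emptyset\}), \qquad \mathscr{M}(w) \coloneqq \{Y \setminus S \mid S \in \mathscr{S}(w)\}.\]
\end{defi}

This is Fujita's definition read on complements.
His move $L_{p,q}$, with $(p, q) = d_t^-$, deletes $d_t^-$ from $D$ and inserts $d_u^+$, and his condition for $M_i(D)$ to be defined says that $Y \setminus D$ is positive.
The proof of Theorem \ref{t:Demazure} will show that each operator in the definition of $\mathscr{S}(w)$ is applied only to positive sets.
For this we need the usual normal form in $W$.

\begin{lem}\label{l:normal}
The lexicographically smallest element of $R(\bi, w)$ meets each row in an initial segment.
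\end{lem}

\begin{proof}
Let $W_r \coloneqq \langle s_1, \ldots, s_r \rangle$.
An initial segment of the $r$-th row admits no commutation or braid move, so its product has no left descent in $W_{r-1}$.
Counting the empty one, there are $r + 1$ such segments in type $A$ and $2r$ in type $C$, which is the index of $W_{r-1}$ in $W_r$.
So their products are the minimal representatives of $W_{r-1} \backslash W_r$.
By parabolic factorization \cite[Sect.\ 2.4]{BjB}, we can write $w = w^{(1)} \cdots w^{(n)}$ with $w^{(r)}$ such a product, and lengths add for every choice of factors.
In particular, $w^{(r)} \cdots w^{(n)}$ has no left descent in $W_{r-1}$.

This factorization gives an element $\bk \in R(\bi, w)$ that meets each row in an initial segment.
Suppose that $\bk' \in R(\bi, w)$ first differs from $\bk$ in the entry $k_j' < k_j$.
Then $k_j' \notin \bk$, so $k_j'$ lies in an earlier row than $k_j$, and $k_j$ begins its row, say the $r$-th.
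Thus $s_{i_{k_j'}} \in W_{r-1}$ is a left descent of $s_{i_{k_j}} \cdots s_{i_{k_\ell}} = w^{(r)} \cdots w^{(n)}$, which is impossible.
\end{proof}

We now identify $\B(\infty)$ with $\Z_{\geq 0}^Y$, using $\Psi_\bi$ and the coordinates $x_k$.
The \emph{signature} of $x$ is the word
\[(+)^{x_{d_1^+}} (-)^{x_{d_1^-}} \, (+)^{x_{d_2^+}} (-)^{x_{d_2^-}} \cdots (+)^{x_{d_m^+}} (-)^{x_{d_m^-}}.\]
Cancel adjacent pairs $-+$ for as long as possible.
The \emph{surviving} signs form a word $+ \cdots + - \cdots -$.
To \emph{change} a sign means to move one unit of $x$ from its box to the other box of the same domino.
The next lemma is a form of the usual signature rule for $\B(\infty)$; compare \cite{HL}.

\begin{lem}\label{l:signature}
The operator $\tf_i$ changes the last surviving $+$ into $-$.
The operator $\te_i$ changes the first surviving $-$ into $+$, and gives $0$ if no $-$ survives.
\end{lem}

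\begin{proof}
Let $k < l$ be consecutive positions of color $i$.
Inspection of $\bi$ shows that $\sum_{k < j < l} c_{i, i_j} a_j$ equals $-a_{l-1}$ if $k$ ends its row, and $-a_{k+1} - a_{l-1}$ otherwise.
(In the second case, $k + 1 = l - 1$ occurs only for $i = 2$ in type $C$, and then $c_{2,1} = -2$ supplies both terms.)
Hence
\[\sigma_k - \sigma_l = a_k + a_l + \sum_{k < j < l} c_{i, i_j} a_j = x_k - x_{l-1}.\]
In the same way, $\sigma_k = x_k$ for the last position $k$ of color $i$.
Therefore $\sigma_{d_t^-}$ is the excess of $-$ over $+$ in the final segment of the signature that follows the $+$ signs of the domino $t$.
Among all final segments of maximal excess, the longest starts just after the last surviving $+$.
The shortest starts with the first surviving $-$, and is empty if there is none.
Since adding $1$ to $a_{d_t^-}$ moves one unit of $x$ from $d_t^+$ to $d_t^-$, the lemma follows from Proposition \ref{p:embedding} (2).
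\end{proof}

\section{Kogan faces and Demazure crystals of types $A$ and $C$}\label{s:Demazure}

In this section we prove Theorems 2 and 3.
We keep the color $i$ fixed.
Cut the list of $S \subseteq Y$ wherever a minus box is directly followed by a plus box.
This divides the occupied dominoes into consecutive \emph{blocks} $T_1, \ldots, T_r$.
In each block, one or more plus boxes are followed by minus boxes, and only the last block can have no minus box.
In particular, a block contains at most one pivot.
Let $S_0$ be the set of boxes of $S$ that lie in no domino, and call
\[\tau = (S_0; T_1, \ldots, T_r)\]
the \emph{type} of $S$.
Among the sets of a given type, $|S|$ minus the number of pivots is constant.

The sets of type $\tau$ with a pivot in every block are
\[S(t_1, \ldots, t_r) \coloneqq S_0 \cup \bigcup_{j=1}^r \Big( \{d_t^+ \mid t \in T_j,\ t \leq t_j\} \cup \{d_t^- \mid t \in T_j,\ t \geq t_j\} \Big), \qquad t_j \in T_j.\]
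Denote this family by $\mathscr{F}_\tau$.
Let $S_\tau$ be obtained from $S(\max T_1, \ldots, \max T_r)$ by deleting the last box of its list.
It is a positive set of type $\tau$ with $r - 1$ pivots.
On $\mathscr{F}_\tau$, the ladder moves of color $i$ are exactly the replacements of some $t_j$ by its predecessor in $T_j$.
Hence they preserve $\mathscr{F}_\tau$, and
\begin{equation}\label{eq:family}
M_i(S_\tau) = \mathscr{F}_\tau.
\end{equation}

In the next two statements, $\mathscr{S}$ is a family of subsets of $Y$ such that
\[Z \coloneqq \bigcup_{S \in \mathscr{S}} C(S)\]
has the string property: an $i$-string that meets $Z$ either lies in $Z$ or meets it only in its top.
Note that if a point with support exactly $S$ lies in $Z$, then $S$ is contained in a member of $\mathscr{S}$, and so $C(S) \subseteq Z$.

\begin{lem}\label{l:key}
Let $S \subseteq Y$ be any positive set, and let $\tau$ be its type.
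Then $C(S) \subseteq Z$ if and only if $C(S_\tau) \subseteq Z$.
\end{lem}

\begin{proof}
If there is only one block, then $S = S_\tau$.
Otherwise, let $x$ be the point with support $S$ that has the value $N + 2$ on the minus boxes of $S$, and the value $1$ on the other boxes of $S$ in $Y$.
For $j < r$, the block $T_{j+1}$ contributes between $1$ and $N$ signs $+$ to the signature.
They all cancel against $-$ signs of the last domino of $T_j$, and no other signs cancel.
So every minus box of $S$ carries at least two surviving signs, and the minus boxes that carry cancelled signs are those of the last dominoes of $T_1, \ldots, T_{r-1}$.

Let $y \coloneqq \te_i^{\,\varepsilon_i(x) - 1} x$.
It arises from $x$ by changing all surviving $-$ signs except the last one.
As $S$ is positive, this last one belongs to the last domino of $T_{r-1}$.
Thus, in $y$, every occupied domino carries a $+$, and exactly the last dominoes of $T_1, \ldots, T_{r-1}$ carry a $-$.
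In other words, $y$ has support $S_\tau$.
The points $x$ and $y$ lie on the same $i$-string, and neither is its top.
Hence $x \in Z$ if and only if $y \in Z$.
\end{proof}

\begin{prop}\label{p:saturation}
If the members of $\mathscr{S}$ are positive and all have the same cardinality, then
\[\Sat_i Z = \bigcup_{S \in M_i(\mathscr{S})} C(S).\]
\end{prop}

\begin{proof}
Let $S \in \mathscr{S}$ have type $\tau$, with $r$ blocks.
By Lemma \ref{l:key}, $S_\tau$ is contained in a member of $\mathscr{S}$, so $|S_\tau| \leq |S|$.
On the other hand, the positive set $S$ has at most $r - 1$ pivots, while $S_\tau$ has exactly $r - 1$.
Therefore $|S_\tau| = |S|$, the set $S$ has $r - 1$ pivots, and $S_\tau \in \mathscr{S}$.
Adding to $S$ the box prescribed in Definition \ref{d:M} thus gives a member of $\mathscr{F}_\tau$, and $M_i(S) \subseteq \mathscr{F}_\tau$.
Together with \eqref{eq:family}, this shows that $M_i(\mathscr{S}) = \bigcup_\tau \mathscr{F}_\tau$, where $\tau$ runs over the types of the members of $\mathscr{S}$.
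It also shows that
\[Z \subseteq \bigcup_\tau U_\tau, \qquad \text{where } U_\tau \coloneqq \bigcup_{S' \in \mathscr{F}_\tau} C(S').\]
It remains to prove that each $U_\tau$ is a union of $i$-strings whose tops lie in $Z$.

A point lies in $U_\tau$ if and only if it vanishes outside $S_0$ and the dominoes of $T_1 \cup \cdots \cup T_r$, and each $T_j$ contributes to its signature a word $+ \cdots + - \cdots -$, in which either run may be empty.
In any signature, the last surviving $+$ is not directly followed by a $+$, since that sign would survive too.
Likewise, the first surviving $-$ is not directly preceded by a $-$.
So $\tf_i$ changes the last $+$ of one of these $r$ words, and $\te_i$ changes the first $-$ of one of them.
Hence $U_\tau$ is a union of $i$-strings.

Let $x \in U_\tau$ be the top of its string.
Then $T_r$ contributes no $-$, because such a sign would survive.
So $x \in C(S')$, where $S'$ is obtained from some $S(t_1, \ldots, t_{r-1}, \max T_r)$ by deleting the last box of its list.
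This $S'$ is positive of type $\tau$, and $C(S_\tau) \subseteq Z$.
Lemma \ref{l:key} gives $x \in Z$.
\end{proof}

We can now prove Theorems 2 and 3 together.

\begin{thm}\label{t:Demazure}
For $w \in W$, the family $\mathscr{S}(w)$ is well defined, and its members have $\ell(w)$ elements.
In the coordinates $x_k$, the set $\Phi_\bi(\B_w(\infty))$ equals $\bigcup_{S \in \mathscr{S}(w)} C(S)$.
Consequently, for all $\lambda \in P_+$,
\[\Phi_\bi(\B_w(\lambda)) = \bigcup_{D \in \mathscr{M}(w)} F_D^\vee(\Delta_\bi(\lambda)) \cap \Z^N.\]
\end{thm}

\begin{proof}
For $v \in W$, let $Z_v \subseteq \Z_{\geq 0}^Y$ be the set $\Phi_\bi(\B_v(\infty)) = \Psi_\bi(\B_{v^{-1}}(\infty))$ in the coordinates $x_k$.
By Proposition \ref{p:Demazure} (1), it has the string property for every color, $Z_e = \{0\}$, and $Z_{v s_i} = \Sat_i Z_v$ if $v s_i > v$.

Let $(k_1, \ldots, k_\ell)$ be the lexicographically smallest element of $R(\bi, w)$.
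Put $w_j \coloneqq s_{i_{k_1}} \cdots s_{i_{k_j}}$ for $j \geq 1$, and let $\mathscr{S}_0 \coloneqq \{\emptyset\}$, so that $Z_e = C(\emptyset)$.
We show by induction on $j \geq 1$ that:
\begin{itemize}
\item the family $\mathscr{S}_j \coloneqq M_{i_{k_j}}(\mathscr{S}_{j-1})$ is defined;
\item each of its members has $j$ elements, of which $k_j$ is the largest;
\item $Z_{w_j} = \bigcup_{S \in \mathscr{S}_j} C(S)$.
\end{itemize}
Let $i \coloneqq i_{k_j}$, write $k_j = d_t^-$, and take $S \in \mathscr{S}_{j-1}$.
All elements of $S$ are smaller than $k_j$.
If $k_j$ begins a row, then $t = 1$.
If not, Lemma \ref{l:normal} gives $d_t^+ = k_j - 1 = k_{j-1} \in S$.
In both cases the list of $S$ ends with $d_t^+$.
So $S$ is positive, and $M_i$ begins by adding $k_j$.
A ladder move replaces a plus box by an earlier box, so it changes neither the cardinality nor the largest element $k_j$.
This proves the first two assertions, and Proposition \ref{p:saturation} gives the third.

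Taking $j = \ell$ proves the statements on $\mathscr{S}(w)$ and $\B_w(\infty)$.
The last statement follows from \eqref{eq:restrict}.
\end{proof}

\begin{ex}
In type $C$ with $n = 2$, we have $\bi = (1, 2, 1, 2)$.
Take $w = s_2 s_1 s_2$, so that $(k_1, k_2, k_3) = (2, 3, 4)$ and $\mathscr{S}_1 = \{\{2\}\}$.
For the color $1$ we have $(d_1^-, d_2^+, d_2^-) = (1, 2, 3)$.
The set $\{2\}$ has a single block of two dominoes, and the two choices of pivot give $\mathscr{S}_2 = \{\{2, 3\}, \{1, 3\}\}$.
For the color $2$ we have $(d_1^-, d_2^+, d_2^-) = (2, 3, 4)$.
Now $\{2, 3\}$ has two blocks and $\{1, 3\}$ has one, so
\[\mathscr{S}(w) = \{\{2, 3, 4\}, \{1, 3, 4\}, \{1, 2, 4\}\}.\]
Thus $\B_w(\lambda)$ is parametrized by the three faces $a_1 = 0$, $a_2 = a_3$, and $a_3 = a_4$.
\end{ex}

\begin{rem}
The sets $S'$ at the end of the proof of Proposition \ref{p:saturation} have the same cardinality as $S_\tau$, so they belong to $\mathscr{S}$.
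Hence all of $M_i(\mathscr{S})$ is obtained even if only the pivot of the last block is allowed to move.
In type $A$, this restricted operation is transposed mitosis.
The mitosis theorem \cite[Theorem C]{KnM} then recovers the description in \cite{Fuj} of $\mathscr{M}(w)$ as the set of reduced pipe dreams of $w^{-1} w_0$.
\end{rem}

\section{Schubert classes of type $C$}\label{s:classes}

In this section we take $G = Sp_{2n}(\C)$ and deduce Corollary 4.
Write $\Delta(\lambda) \coloneqq \Delta_{\bi_C}(\lambda)$, and let $\mathcal{L}_\lambda$ be the line bundle on $G/B$ attached to $\lambda$.
By \cite[Corollary 7]{Lit}, $\Delta(\lambda)$ is unimodularly equivalent to the symplectic Gelfand--Tsetlin polytope.
These polytopes are additive in $\lambda$, and have a common normal fan for regular $\lambda$.

Choose a simple lattice polytope $Q$ whose normal fan refines this fan without new rays.
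The identities of Corollary 4 are identities in the module $M$ of \cite[Sect.\ 2]{KST}.
An element of $M$ is a differential operator with constant integer coefficients, applied to the volume polynomial of the polytopes with the normal fan of $Q$.
Two operators are identified when the resulting polynomials agree on all $\Delta(\lambda)$.
Thus an element of $M$ is determined by a function of $\lambda$, and we need the following two cases.
\begin{itemize}
\item The ring $H^\ast(G/B; \Z)$, identified with the polytope ring \cite{Kav}, embeds in $M$.
The class of a $d$-dimensional subvariety $X$ has the function $\frac{1}{d!} \int_X c_1(\mathcal{L}_\lambda)^d$.
\item A face $F$ that contains a simple vertex with unimodular tangent cone has a class $[F] \in M$.
Its function is the lattice volume of the corresponding face of $\Delta(\lambda)$ \cite[Sects.\ 2.2 and 2.3]{KST}.
\end{itemize}

\begin{cor}\label{c:classes}
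For $w \in W$ and regular $\lambda \in P_+$, the classes of the opposite Schubert variety $X^w$ and of the Schubert variety $X_w$ are
\[[X^w] = \sum_{\bk \in R(\bi_C, w)} [F_\bk(\Delta(\lambda))], \qquad [X_w] = \sum_{D \in \mathscr{M}(w)} [F_D^\vee(\Delta(\lambda))].\]
Since $[X^w] = [X_{w_0 w}]$, Corollary 4 follows.
\end{cor}

\begin{proof}
The polytope $\Delta(\lambda)$ is defined by two unitriangular systems of $N$ inequalities, namely $x_k \geq 0$ and \eqref{eq:ineq}.
At the origin, the first system consists of equalities and the second is strict.
Now consider the point where the second system consists of equalities, so that $a_k = \langle s_{i_{k+1}} \cdots s_{i_N} \lambda, h_{i_k} \rangle$.
With $\lambda_j \coloneqq \langle \lambda, h_1 + \cdots + h_j \rangle$, its $r$-th row, read from the end, is
\[\lambda_r - \lambda_{r-1},\ \ldots,\ \lambda_r - \lambda_1,\ \lambda_r,\ \lambda_r + \lambda_1,\ \ldots,\ \lambda_r + \lambda_{r-1}.\]
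This sequence is positive and strictly increasing, so the first system is strict there.
Hence both points are simple vertices with unimodular tangent cones.
It follows that the faces in the first sum are distinct and have dimension $N - \ell(w) = \dim X^w$.
Likewise, those in the second sum are distinct and have dimension $\ell(w) = \dim X_w$.

Apply Theorems 1 and 3 to $m\lambda$ and count lattice points.
We have
\[|\B^w(m\lambda)| = \dim H^0(X^w, \mathcal{L}_{m\lambda}), \qquad |\B_w(m\lambda)| = \dim H^0(X_w, \mathcal{L}_{m\lambda}),\]
and two distinct faces in either sum meet in smaller dimension.
Comparing leading terms as $m \to \infty$, we see that the two sides of each identity have the same function of $\lambda$.
\end{proof}

\end{document}
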